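\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\dd{\mathinner{\ldotp\ldotp}}
\def\per{\mathit{per}}
\def\beg{\mathit{beg}}
\def\endd{\mathit{end}}
\def\pre{\mathit{pre}}
\def\suf{\mathit{suf}}
\def\rep{\omega}
\def\la{\mathtt{a}}
\def\lb{\mathtt{b}}

\title{The $\alpha n$ conjecture on gapped repeats\\ is false, but true on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crochemore, Kolpakov and Kucherov (2015) proved that a word of length $n$
has $O(\alpha n)$ maximal $\alpha$-gapped repeats, and conjectured that it
has fewer than $\alpha n$. The best known bound is about $12.43\,\alpha n$
(I and K\"oppl, 2019). We lower it to $3.08\,\alpha n$ for all $\alpha>0$,
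and to $1.99\,\alpha n$ for large $\alpha$. Both bounds come from a
Fourier-analytic inequality, which also shows that the conjecture holds,
with its constant $1$, on average over $\alpha$.

The conjecture itself fails. For every $\alpha>1$, some binary words have
more than $1.1\,\alpha n$ maximal $\alpha$-gapped repeats. For
$\alpha\ge5$, the count exceeds $\alpha n$ even if repeats with adjacent or
overlapping copies are left out.
\end{abstract}

\section{Introduction}

\paragraph{Notation and basic definitions.}
Throughout, $w=w[1\dd n]$ is a nonempty word over an arbitrary alphabet. A
{\em segment} is an occurrence $v=w[i\dd j]$ of a factor, and we write
$\beg(v)=i$, $\endd(v)=j$. The smallest period of $v$ is $\per(v)$, and its
{\em exponent} is $e(v)=|v|/\per(v)$. A word is {\em unary} if all its
letters are equal. A {\em block} of $w$ is a maximal unary segment. We put
$x^+=\max(x,0)$ and $x^-=(-x)^+$. The bracket $[P]$ equals $1$ if $P$ holds
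and $0$ otherwise.

\paragraph{Repetitions, squares, runs.}
A {\em run} is a segment of exponent at least $2$ that cannot be extended
in either direction with the same smallest period. Kolpakov and Kucherov
\cite{KK} showed that there are $O(n)$ runs. Bannai et al.\ \cite{Runs}
proved that there are fewer than $n$, by establishing the inequality
\begin{equation}\label{runs}
\sum_{r\text{ a run of }w}\lfloor e(r)-1\rfloor\le n-1 .
\end{equation}

\paragraph{Gapped repeats and subrepetitions.}
A {\em repeat} $\rep$ is a pair of equal segments $w[i\dd i+c-1]$ and
$w[i+p\dd i+p+c-1]$, called its {\em copies}. Here $c=c(\rep)\ge1$, and
$p=p(\rep)\ge1$ is the {\em period} of $\rep$. The repeat is {\em maximal}
if $w[i-1]\ne w[i+p-1]$ and $w[i+c]\ne w[i+p+c]$ whenever these letters
exist. It is {\em $\alpha$-gapped} if $p\le\alpha c$. Let $N_\alpha(w)$ be
the number of maximal $\alpha$-gapped repeats in $w$. As in \cite{IK}, the
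copies may touch or overlap, so that $N_\alpha$ makes sense for every
$\alpha>0$. A repeat is {\em proper} if $c<p$, that is, if it has the form
$uvu$ with $v$ nonempty. For $\alpha>1$, some papers, including
\cite{CKK}, count only proper repeats. We treat both conventions.

Kolpakov et al.\ \cite{KPPK} bounded the number of maximal
$\alpha$-gapped repeats by $O(\alpha^2n)$. The right order $O(\alpha n)$
was found by Crochemore, Kolpakov and Kucherov \cite{CKK}. Gawrychowski et
al.\ \cite{GIIKM} obtained $18\alpha n$, and I and K\"oppl \cite{IK}
improved this to $3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$, the best
bound we know of. The last three proofs treat repeats with periodic copies
separately and apply a packing argument to the others. As a generalization
of the runs theorem, it was conjectured in \cite{CKK} that for every
$\alpha>0$ the number of maximal $\alpha$-gapped repeats is less than
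$\alpha n$. We call this the {\em $\alpha n$ conjecture}.

For $0<\delta<1$, a {\em maximal $\delta$-subrepetition} is defined like a
run, but has exponent in $[1+\delta,2)$. Taken with its smallest period, it
is a maximal $1/\delta$-gapped repeat \cite{KPPK}. So there are at most
$N_{1/\delta}(w)$ of them.

\paragraph{Our results.}
In Section~\ref{counting} we prove that, for every word and every
$\beta>0$,
\begin{equation}\label{average}
\int_0^\infty\frac{N_\alpha(w)}{\alpha n}\cdot
\frac{e^{-\alpha/\beta}}{\beta}\,d\alpha<1 .
\end{equation}
Thus the $\alpha n$ conjecture is true on average, and we show later that
the constant $1$ is optimal. The same inequality with a Gaussian weight
gives $N_\alpha(w)<3.08\,\alpha n$ for all $\alpha>0$. In
Section~\ref{large} we refine this to $1.99\,\alpha n$ for large $\alpha$.
The method is to weight repeats by kernels whose Fourier transforms have a
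prescribed sign, in the spirit of Delsarte's linear programming bound
\cite{Delsarte}.

In Section~\ref{conj} we disprove the conjecture. For every $\alpha>1$ we
construct binary words with $N_\alpha(w)>1.1\,\alpha n$. For $\alpha\ge5$,
their proper repeats alone exceed $\alpha n$, so the conjecture fails under
both conventions. On the positive side, we verify it for $\alpha=1$,
$\alpha=1/2$ and all $\alpha\le1/3$.

\section{Preliminaries}

Call a continuous, even, integrable function $G\colon\mathbb R\to(0,\infty)$
{\em admissible} if both $G$ and its Fourier transform
$\widehat G(\xi)=\int G(y)e^{-i\xi y}dy$ are nonincreasing on $[0,\infty)$.
For $\beta>0$, the functions $e^{-|y|/\beta}$ and $e^{-\beta y^2}$ are
admissible. Fix an admissible $G$ and put
\[
F(s)=\int_s^\infty\frac{G(y)}{y}\,dy\quad(s>0),\qquad
M=\int_0^\infty G=\int_0^\infty F .
\]
The function $F$ is positive, decreasing and convex. Let
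$\Lambda(h)=(1-|h|)^+$. For integers $c\ge1$ and $p$, define
\[
\Phi_c(p)=\int\Lambda(h)\,F\Bigl(\frac{|p+h|}{c}\Bigr)dh,\qquad
\varphi_c=\Phi_c-\Phi_{c-1},\qquad \psi_c=\varphi_c-\varphi_{c-1},
\]
where $\Phi_0=\varphi_0=0$. All these functions are even in $p$. For a
finite set $X$ of integers, let $Q_c(X)=\sum_{i,j\in X}\varphi_c(i-j)$.

\begin{proposition}\label{kernel}
\begin{enumerate}
\item[(a)] $\varphi_c>0$ for $c\ge1$, and
$\sum_{p\in\mathbb Z}\varphi_1(p)=2M$.
\item[(b)] $\Phi_c(p)\ge F(p/c)$ for $c,p\ge1$.
\item[(c)] $Q_1(X)\ge Q_2(X)\ge Q_3(X)\ge\cdots$ for every $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $F$ is decreasing and the integer translates of
$\Lambda$ sum to $1$. Part (b) is Jensen's inequality. For (c), let $\chi$
be the indicator function of $X+[0,1)$. Since
$F(|y|/c)=\int_0^cG(y/t)\,dt/t$, we have $Q_c(X)=\int_{c-1}^cq(t)\,dt$,
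where
\[
q(t)=\frac1t\iint\chi(y)\chi(z)\,G\Bigl(\frac{y-z}{t}\Bigr)dy\,dz
=\frac1{2\pi}\int\widehat G(t\xi)\,|\widehat\chi(\xi)|^2d\xi .
\]
The last expression is nonincreasing in $t$.
\end{proof}

For an integer $p$, a {\em match with shift $p$} is a maximal segment of
$w$ all of whose positions $i$ satisfy $1\le i+p\le n$ and $w[i]=w[i+p]$.
The two copies of a maximal repeat of period $p$ are matches with shifts
$p$ and $-p$. The only other match is $w$ itself, with shift $0$. Inside a
match with shift $p$, give each occurrence of a nonempty word $v$ the
{\em weight} $\psi_{|v|}(p)$.

\begin{proposition}\label{weights}
\begin{enumerate}
\item[(a)] Consider a segment of length $c$ of a match with shift $p$. The
occurrences contained in this segment have total weight $\Phi_c(p)$.
\item[(b)] For any word $v$ with $|v|\ge2$, the total weight of the
occurrences of $v$ in all matches is at most $0$.
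\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the total is
$\sum_{k=1}^c(c-k+1)\psi_k(p)=\sum_{k=1}^c\varphi_k(p)=\Phi_c(p)$.
For (b), let $X$ be the set of start positions of $v$ in $w$. Occurrences
of $v$ in matches correspond bijectively to ordered pairs
$(i,i+p)\in X^2$. Their total weight is therefore
$Q_{|v|}(X)-Q_{|v|-1}(X)$, which is at most $0$ by
Proposition~\ref{kernel}(c).
\end{proof}

\section{Number of maximal repeats and subrepetitions}
\label{counting}

Sums over $\rep$ range over all maximal repeats of $w$, whatever their gap.
Sums over $i,j$ range over ordered pairs of positions, with $i=j$ allowed.

\begin{lemma}\label{all}
$\displaystyle 2\sum_\rep F\Bigl(\frac{p(\rep)}{c(\rep)}\Bigr)
<\sum_{w[i]=w[j]}\varphi_1(i-j)$.
\end{lemma}

\begin{proof}
We estimate the total weight of all occurrences in all matches in two ways.
By Propositions~\ref{weights}(a) and~\ref{kernel}(b), each maximal repeat
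contributes at least $2F(p/c)$, and the match with shift $0$ contributes
$\Phi_n(0)>0$. By Proposition~\ref{weights}(b), the total is at most the
weight of the one-letter occurrences. Since $\psi_1=\varphi_1$, that weight
is the right-hand side.
\end{proof}

By Proposition~\ref{kernel}(a), the right-hand side is at most $2Mn$. Also,
$F(p/c)$ is the integral of $G(\alpha)/\alpha$ over those $\alpha$ for
which the repeat is $\alpha$-gapped. This proves the following.

\begin{theorem}\label{thmavg}
For every admissible $G$ and every word $w$ of length $n$,
\[
\int_0^\infty\frac{N_\alpha(w)}{\alpha}\,G(\alpha)\,d\alpha
=\sum_\rep F\Bigl(\frac{p(\rep)}{c(\rep)}\Bigr)
<n\int_0^\infty G(\alpha)\,d\alpha .
\]
In particular, (\ref{average}) holds for every $\beta>0$.
\end{theorem}

Since $F$ is positive and decreasing, it follows that
$N_\alpha(w)F(\alpha)<Mn$. We apply this to $G(y)=e^{-x(y/\alpha)^2}$. In
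terms of the exponential integral
\[
E_1(z)=\int_z^\infty\frac{e^{-t}}{t}\,dt
=-\gamma-\ln z-\sum_{k\ge1}\frac{(-z)^k}{k\cdot k!},
\]
where $\gamma$ is Euler's constant, we have
\begin{equation}\label{gauss}
F(\alpha s)=\tfrac12E_1(xs^2),\qquad M=\tfrac12\alpha\sqrt{\pi/x}.
\end{equation}
For $x=1/10$ we get $E_1(x)=1.8229\ldots$ and
$\sqrt{10\pi}/E_1(x)=3.074\ldots$, which gives our general bound.

\begin{theorem}\label{thmall}
For every $\alpha>0$, a word of length $n$ has fewer than $3.08\,\alpha n$
maximal $\alpha$-gapped repeats.
\end{theorem}

\begin{corollary}
For $0<\delta<1$, a word of length $n$ has fewer than $3.08\,n/\delta$
maximal $\delta$-subrepetitions.
\end{corollary}

\section{A sharper bound for large $\alpha$}
\label{large}

In this section $\alpha\ge2$, and the constants in $O(\cdot)$ are absolute.
We take the Gaussian of (\ref{gauss}) with $x=0.15$ and multiply it by the
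constant that makes $F(\alpha)=1$. Then $F(\alpha s)=2f(s)$ and
$M=C\alpha$, where
\[
f(s)=\frac{E_1(0.15\,s^2)}{2E_1(0.15)},\qquad
C=\frac{\sqrt{\pi/0.15}}{E_1(0.15)}<3.126 .
\]
Here $E_1(0.15)=1.46446\ldots$. Put $s(\rep)=p(\rep)/(\alpha c(\rep))$ and
$\rho(s)=[s\le1]-f(s)$. Call a repeat {\em unary} if its copies are unary.
Since $2f(s)\ge[s\le1]$,
\begin{equation}\label{split}
N_\alpha(w)\le\sum_\rep f(s(\rep))
+\sum_{\rep\text{ non-unary}}f(s(\rep))
+\sum_{\rep\text{ unary}}\rho(s(\rep)).
\end{equation}
Lemma~\ref{all} pays for the first sum with pairs of equal letters. We
shall pay for the second with pairs of distinct letters, and estimate the
third directly.

\subsection{Non-unary repeats}

If position $i$ lies in the block $B$, let $\pre(i)=i-\beg(B)+1$ and
$\suf(i)=\endd(B)-i+1$. For positions $i,j$, consider the two conditions
\begin{enumerate}
\item[(S)] $w[i]=w[j]$ and $\suf(i)=\suf(j)$;
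\item[(P)] $w[i]=w[j]$, $\pre(i)=\pre(j)$, and either $\pre(i)\ge2$ or
$\suf(i)\ne\suf(j)$.
\end{enumerate}
Let $\kappa(i,j)\in\{0,1,2\}$ be the number of them that hold.

\begin{lemma}\label{window}
For every interval $I$ of positions,
\[
\sum_{i,j\in I}\kappa(i,j)\le
\bigl|\{(i,j)\in I^2: w[i]\ne w[j]\}\bigr|+8|I| .
\]
\end{lemma}

\begin{proof}
For a block $B$ and a position $j$ we have $\sum_{i\in B}\kappa(i,j)\le2$,
and $\kappa$ is symmetric. So the pairs involving the first or the last
block that meets $I$ contribute at most $8|I|$. Every other block that
meets $I$ lies in $I$, together with the position that follows it.

Let $(B,B')$ be an ordered pair of such blocks of the same letter, possibly
equal, with lengths $L$ and $L'$. Then
\[
\sum_{i\in B,\;j\in B'}\kappa(i,j)=2\min(L,L')-[L=L']\le L+L'-1 .
\]
Let $(B,B')$ place charges on pairs of distinct letters of two kinds: the
pairs $(i,\endd(B')+1)$ with $i\in B$, and the pairs $(\endd(B)+1,j)$ with
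$j\in B'$. The charge is $1/2$ if $i=\beg(B)$, respectively $j=\beg(B')$,
and $1$ otherwise. These charges sum to $L+L'-1$.

Any pair of positions is charged at most once in each kind. If it is
charged in both kinds, then both positions begin blocks, so both charges
equal $1/2$. Hence no pair receives more than $1$.
\end{proof}

\begin{lemma}\label{nonunary}
$\displaystyle 2\sum_{\rep\text{\rm\ non-unary}}
F\Bigl(\frac{p(\rep)}{c(\rep)}\Bigr)
\le\sum_{w[i]\ne w[j]}\varphi_1(i-j)+O(n\log\alpha)$.
\end{lemma}

\begin{proof}
The left-hand side is at most the total weight of all occurrences in
non-unary matches. Every occurrence of a non-unary word lies in such a
match. By Proposition~\ref{weights}(b), discarding these occurrences does
not decrease the total. What remains is, by Proposition~\ref{weights}(a),
the sum of $\Phi_{|v|}(p)$ over all maximal unary segments $v$ of non-unary
matches, where $p$ is the shift of the match.

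Such a segment $v$ consists of the positions $i\in B$ with $i+p\in B'$, for
two blocks $B,B'$. It is followed or preceded in its match by another
letter, so $B+p$ and $B'$ have the same end or the same beginning. If they
have the same end, then (S) holds for all pairs $(i,i+p)$ with $i$ in $v$,
and $\Phi_{|v|}(p)=\sum_{i}\varphi_{\suf(i)}(p)$. Otherwise (P) holds for
all these pairs, and $\Phi_{|v|}(p)=\sum_{i}\varphi_{\pre(i)}(p)$. As
$\varphi_c>0$, the left-hand side is at most
\[
\sum_{\text{(S)}}\varphi_{\suf(i)}(i-j)
+\sum_{\text{(P)}}\varphi_{\pre(i)}(i-j)
\le\sum_{i,j}\kappa(i,j)\,\varphi_1(i-j).
\]
The last inequality is Proposition~\ref{kernel}(c), applied for each letter
$a$ and each $c\ge2$ to the sets $\{i:w[i]=a,\ \suf(i)=c\}$ and
$\{i:w[i]=a,\ \pre(i)=c\}$.

The terms with $i=j$ sum to at most $2n\varphi_1(0)$. For $p\ge1$, the
sequence $\varphi_1(p)$ is convex, because $F$ is, and it tends to $0$.
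Hence
\[
\varphi_1(p)=\sum_{m\ge2}a_m(m-p)^+\quad(p\ge1)
\]
with $a_m\ge0$, and $\sum_m ma_m\le2\varphi_1(1)$. Two positions $i\ne j$
lie together in exactly $(m-|i-j|)^+$ intervals of $m$ consecutive
integers. The intersections of all such intervals with $[1,n]$ have total
size $mn$. Apply Lemma~\ref{window} to each intersection, multiply by $a_m$
and sum. This gives
\[
\sum_{i\ne j}\kappa(i,j)\,\varphi_1(i-j)
\le\sum_{w[i]\ne w[j]}\varphi_1(i-j)+16n\varphi_1(1).
\]
Finally, $\varphi_1(0)$ and $\varphi_1(1)$ are at most
$2\int_0^1F=O(\log\alpha)$.
\end{proof}

Add Lemmas~\ref{all} and~\ref{nonunary}, and use
$\sum_{i,j}\varphi_1(i-j)\le2Mn$. We obtain
\begin{equation}\label{firsttwo}
\sum_\rep f(s(\rep))+\sum_{\rep\text{ non-unary}}f(s(\rep))
\le\frac C2\,\alpha n+O(n\log\alpha).
\end{equation}

\subsection{Unary repeats}

Define
\[
\rho_\alpha(s)=\Bigl(\rho(s)-\bigl[s>\tfrac12+\tfrac1\alpha\bigr]\,
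f\bigl(2s+\tfrac1\alpha\bigr)\Bigr)^+,\qquad
R=\int_0^1\rho^+,\qquad R_\alpha=\int_0^1\rho_\alpha .
\]
The functions $\rho^+$ and $\rho_\alpha$ take values in $[0,1/2]$, vanish
for $s>1$, and have total variation $O(1)$.

\begin{lemma}\label{unary}
$\displaystyle\sum_{\rep\text{\rm\ unary}}\rho(s(\rep))
\le\Bigl(2R+\frac{R+R_\alpha}{2}\Bigr)\alpha n+O(n)$.
\end{lemma}

\begin{proof}
The copies of a unary maximal repeat lie in blocks $B$ and $B'$, and
$c=|(B+p)\cap B'|$. Fewer than $n$ repeats have $B=B'$, so they contribute
$O(n)$. We split the others into two classes.

{\em Repeats with $c=\min(|B|,|B'|)$.} Assign such a repeat to the shorter
block, breaking ties arbitrarily. One of its copies is then this whole
block. So a block of length $L$ receives at most two repeats of each
period, and they contribute at most
$2\sum_{p\ge1}\rho^+(p/(\alpha L))\le2R\alpha L+O(1)$. The total over all
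blocks is at most $2R\alpha n+O(n)$.

{\em Repeats with $c<\min(|B|,|B'|)$.} One copy is a suffix of its block
and the other is a prefix of its block. Conversely, take two distinct
blocks of the same letter, and choose which of them provides the suffix.
For each $c$ smaller than both lengths, we get a maximal repeat $\rep_c$ of
this class. Its period has the form $p_0+c$ or $p_0-c$, with $p_0$ and the
sign independent of $c$.

Write $s_c=s(\rep_c)$. For even $c$ we have $|s_{c/2}-2s_c|=1/\alpha$. So
if $s_c>1/2+1/\alpha$, then $s_{c/2}>1$ and
$\rho^-(s_{c/2})=f(s_{c/2})\ge f(2s_c+1/\alpha)$. Therefore
\[
\sum_c\rho(s_c)\le
\sum_c\bigl(\rho^+(s_c)-[c\text{ even}]\,\rho^-(s_{c/2})\bigr)
\le\sum_ch_c(s_c),
\]
where $h_c=\rho^+$ for odd $c$ and $h_c=\rho_\alpha$ for even $c$.

We share each term $h_c(s_c)$ between its two blocks. A block of length $L$
whose partner has length $L'$ pays the fraction
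\[
\lambda=\frac{L'^2}{L^2+L'^2}\le\min\Bigl(1,\frac{L'}{2L}\Bigr).
\]
Fix a block $B$ of length $L$ and a length $c<L$. Fix also one of four
options: whether $B$ provides the suffix or the prefix, and on which side
of $B$ the partner $B'$ lies. The period $p$ is then the distance from a
fixed point of $B$ to an endpoint of the real interval
$[\beg(B'),\endd(B')+1]$. These intervals have disjoint interiors. Since
$2L\lambda\le L'$, we can attach to each partner an interval
$J\subset[0,\infty)$ of length $2L\lambda$ with endpoint $p$, so that the
intervals $J$ have disjoint interiors.

Let $h(y)=h_c(y/(\alpha c))$, with $h(0)=0$. Then $\lambda h(p)$ is at most
$\frac1{2L}\int_Jh$ plus the oscillation of $h$ on $J$. The sum over all
partners is thus at most $\frac{\alpha c}{2L}\int_0^1h_c+O(1)$. The odd
integers in $[1,L)$ sum to at most $L^2/4$, and so do the even ones.
Summing over $c$ and the four options, we find that $B$ pays at most
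$\frac12(R+R_\alpha)\alpha L+O(L)$. Summing over $B$ completes the proof.
\end{proof}

It remains to evaluate the constants. As $\alpha\to\infty$, $R_\alpha$
tends to
\[
R'=\int_0^{1/2}(1-f(s))^+ds+\int_{1/2}^1(1-f(s)-f(2s))^+ds .
\]
The derivative of $f$ with respect to $\ln s$ is
$-e^{-0.15s^2}/E_1(0.15)$, so $f$ is convex in $\ln s$. We have
$f(0.7)=0.7188\ldots$ and $f(0.85)+f(1.7)=0.8193\ldots$. The tangents in
the variable $\ln s$, at $s=0.7$ and $s=0.85$ respectively, give
\begin{align*}
1-f(s)&\le\mu_1\ln(s/s_1),&\mu_1&=0.6344\ldots,&s_1&=0.4494\ldots,\\
1-f(s)-f(2s)&\le\mu_2\ln(s/s_2),&\mu_2&=1.0553\ldots,&s_2&=0.7162\ldots.
\end{align*}
Using $\int_a^b\ln(s/a)\,ds=b\ln(b/a)-b+a$, we get $R<0.159$ and
$R'<0.056$. Hence
\[
\frac C2+2R+\frac{R+R'}2<1.563+0.318+0.108<1.99 .
\]
Combining (\ref{split}), (\ref{firsttwo}) and Lemma~\ref{unary}, we arrive
at the following bound.

\begin{theorem}\label{thmlarge}
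There is an absolute constant $\alpha_0$ such that, for all
$\alpha\ge\alpha_0$, a word of length $n$ has fewer than $1.99\,\alpha n$
maximal $\alpha$-gapped repeats.
\end{theorem}

\section{The $\alpha n$ conjecture}
\label{conj}

\subsection{Counterexamples for $\alpha>1$}

We start with an example that can be checked by hand. Let $\alpha=3/2$ and
$w=(\la^{20}\lb)^{15}$. Each $\la$-block contains maximal $\alpha$-gapped
repeats with periods $1,\dots,12$. Each pair of consecutive $\la$-blocks
gives one for every period in $\{3,\dots,24\}\setminus\{21\}$. So
$N_\alpha(w)\ge15\cdot12+14\cdot21=474$, whereas $\alpha n=472.5$.

To reach every $\alpha>1$, we mix blocks of different lengths. Let
$x_1,\dots,x_m$ be positive reals with sum $T$, extended periodically by
$x_{i+m}=x_i$. For an integer $L$, put
\[
w_L=\bigl(\la^{\lfloor x_1L\rfloor}\lb\,\la^{\lfloor x_2L\rfloor}\lb\cdots
\la^{\lfloor x_mL\rfloor}\lb\bigr)^L .
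\]
For $i<j$, let $g_{ij}=x_{i+1}+\dots+x_{j-1}$ and
\[
D_{ij}=\Bigl(\min\Bigl\{x_i,\;x_j,\;\frac{x_i+g_{ij}+x_j}{\alpha+1}\Bigr\}
-\frac{g_{ij}}{\alpha-1}\Bigr)^+ .
\]
Finally, define
\[
V=\frac1{\alpha+1}+\frac1T\sum_{i=1}^m\sum_{j>i}D_{ij}.
\]
Only finitely many terms of this sum are nonzero.

\begin{lemma}\label{construction}
Fix $\alpha>1$ and let $L\to\infty$. Then $w_L$ has at least
$(V\alpha-o(1))|w_L|$ maximal $\alpha$-gapped repeats. At least
$(V\alpha-\frac12-o(1))|w_L|$ of them are proper.
\end{lemma}

\begin{proof}
Let $B,B'$ be $\la$-blocks, possibly equal, and let $p\ge1$. Suppose that
$B+p$ and $B'$ intersect, and that they have different beginnings and
different ends. Their intersection is then the right copy of a maximal
repeat of period $p$. Indeed, on each side, one copy continues with $\la$
and the other does not.

If $B=B'$, then $c=|B|-p$. The repeat is $\alpha$-gapped when
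$p\le\alpha|B|/(\alpha+1)$, and it is proper when $p>|B|/2$. These repeats
account for the term $1/(\alpha+1)$ in $V$ and for the correction $1/2$.

If $B\ne B'$, the repeat is always proper. Let $d$ letters separate the two
blocks. Then
\[
c=\min\{|B|,\ |B'|,\ p-d,\ |B|+d+|B'|-p\},
\]
so $p\le\alpha c$ exactly when
\[
\frac{\alpha d}{\alpha-1}\le p\le
\alpha\min\Bigl\{|B|,\;|B'|,\;\frac{|B|+d+|B'|}{\alpha+1}\Bigr\}.
\]
At most two of these values of $p$ align the beginnings or the ends. So the
$i$th and $j$th $\la$-blocks give at least $\alpha LD_{ij}-O(1)$ repeats.
Each pair $(i,j)$ with $D_{ij}>0$ has $L-O(1)$ translates in $w_L$, and
$|w_L|=TL^2+O(L)$.
\end{proof}

We will use the inequality
\begin{equation}\label{trap}
2\sum_{j\ge1}(A-jT)^+\ge\frac{A^2}{T}-A\qquad(A,T>0),
\end{equation}
which is the trapezoid rule for the convex function $(A-yT)^+$.

First take $m=1$ and $x_1=1$, so that $w_L=(\la^L\lb)^L$. Then
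$D_{1,1+j}=2(\alpha-j)^+/(\alpha^2-1)$, and (\ref{trap}) gives $V\ge1$ for
every $\alpha>1$. By Fatou's lemma, the left-hand side of (\ref{average})
has lower limit at least $e^{-1/\beta}$ on these words. Letting
$\beta\to\infty$, we see that the constant $1$ in (\ref{average}) is
optimal.

\begin{lemma}\label{gain}
Let $\alpha>1$, and let $k$ be an integer with $1\le k\le\alpha$. Take
$m=k+1$, $x_1=\dots=x_k=1$ and $x_m=\alpha$, so that $T=\alpha+k$. Then
\[
V\ge1+\frac{H}{(\alpha^2-1)T},\qquad\text{where }
H=\frac{\alpha^2k^2}{T}+\alpha k-\frac{k(k+1)(k+2)}{3}.
\]
If $k=1$, we also have $V\ge3/(\alpha+1)$.
\end{lemma}

\begin{proof}
We keep three groups of terms $D_{ij}$.
\begin{itemize}
\item Two short blocks in the same group of $k$. If their indices differ by
$t$, then $D_{ij}=2(\alpha-t)/(\alpha^2-1)$. There are $k-t$ such pairs,
for $1\le t<k$.
\item A long block and a short block in a neighbouring group. Each value
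$g_{ij}=0,\dots,k-1$ occurs twice, and $D_{ij}=1-g_{ij}/(\alpha-1)$.
\item Two long blocks $t$ periods apart. Here $g_{ij}=tT-\alpha$ and
$D_{ij}=2(\alpha^2-tT)^+/(\alpha^2-1)$.
\end{itemize}
For $k=1$, the second group alone gives $V\ge3/(\alpha+1)$. In general, we
sum the three groups, using (\ref{trap}) for the last one:
\begin{align*}
(\alpha^2-1)TV\ge{}&(\alpha-1)T
+\Bigl(\alpha k(k-1)-\frac{(k-1)k(k+1)}3\Bigr)\\
&+\Bigl(2k(\alpha^2-1)-k(k-1)(\alpha+1)\Bigr)
+\Bigl(\frac{\alpha^4}{T}-\alpha^2\Bigr).
\end{align*}
Since $\alpha^4/T=\alpha^2(\alpha-k)+\alpha^2k^2/T$, the right-hand side
equals $(\alpha^2-1)T+H$.
\end{proof}

\begin{theorem}\label{thmfalse}
For every $\alpha>1$ there are arbitrarily long binary words $w$ with
$N_\alpha(w)>1.1\,\alpha|w|$, in which more than $(1.1\,\alpha-\frac12)|w|$
maximal $\alpha$-gapped repeats are proper. Hence the $\alpha n$ conjecture
fails for every $\alpha>1$, and it fails for proper repeats for every
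$\alpha\ge5$.
\end{theorem}

\begin{proof}
By Lemma~\ref{construction}, it suffices to find $k$ with $V>1.1$. For
$\alpha\le1.7$ we take $k=1$, since then $3/(\alpha+1)>1.1$.

For $1.7\le\alpha\le6$, we need $10HT-(\alpha^2-1)T^2>0$. The table shows
our choice of $k$ and the resulting polynomial. Each polynomial is concave
on its interval and positive at both ends.
\[
\begin{array}{c|c|l|c}
\alpha&k&10HT-(\alpha^2-1)T^2&\text{values at the ends}\\ \hline
{[1.7,3]}&1&-\alpha^4-2\alpha^3+20\alpha^2-8\alpha-19&7.02\ldots,\ 2\\
{[3,4]}&2&-\alpha^4-4\alpha^3+57\alpha^2-36\alpha-156&60,\ 100\\
{[4,6]}&3&-\alpha^4-6\alpha^3+112\alpha^2-104\alpha-591&145,\ 225
\end{array}
\]

For $\alpha\ge6$, take $k=\lceil2\alpha/3\rceil$ and put $u=k/\alpha$. Then
$2/3\le u\le5/6$ and $\alpha-k\ge1$. We have
$H=\alpha^2k^2/T-k^3/3+k(\alpha-k-2/3)$, so
\[
\frac{H}{\alpha^2T}>\frac{u^2}{(1+u)^2}-\frac{u^3}{3(1+u)} .
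\]
The right-hand side exceeds $1/10$ if and only if
$-10u^4-10u^3+27u^2-6u-3>0$. This polynomial is concave on $[2/3,5/6]$,
and its values at the ends are $0.06\ldots$ and $0.14\ldots$. Thus $V>1.1$
in all cases.
\end{proof}

\subsection{Small values of $\alpha$}

For $\alpha=1/k$ with $k$ an integer, the next statement was anticipated in
\cite{CKK} and follows quickly from (\ref{runs}). For the other values we
count centres of squares of Lyndon words, an idea used for cubic runs by
Crochemore et al.\ \cite{Cubic}.

\begin{proposition}\label{small}
If $\alpha\in\{1,\frac12\}$ or $0<\alpha\le\frac13$, then
$N_\alpha(w)<\alpha n$.
\end{proposition}

\begin{proof}
Let $\tau=1/\alpha$. A maximal $\alpha$-gapped repeat has $c\ge p$. By the
periodicity lemma, its copies span a run $r$, and $p=j\cdot\per(r)$ for an
integer $j$. The condition $c\ge\tau p$ reads $j\le e(r)/(\tau+1)$. Hence
$N_\alpha(w)\le\sum_rq(r)$, where $q(r)=\lfloor e(r)/(\tau+1)\rfloor$.

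Consider a run with $q=q(r)\ge1$, so that $e(r)\ge q\tau+1$. If $\tau$ is
an integer, then $\lfloor e(r)-1\rfloor\ge q\tau$, and (\ref{runs}) gives
the claim.

Now let $\tau\ge3$. A {\em centre} of $r$ is the boundary between the two
halves of a square $uu$ in $r$, where $u$ is unbordered and $|u|=\per(r)$.
Such a square is the shortest one centred at that boundary, so distinct
runs have no common centre. As there are $n-1$ boundaries, it suffices to
show that $r$ has at least $q\tau$ centres.

If $\per(r)=1$, there are $e(r)-1\ge q\tau$ centres. Otherwise, the prefix
of $r$ of length $\per(r)$ has two distinct unbordered conjugates: its
Lyndon conjugates for an order on the alphabet and for the reverse order.
Each gives at least $\lfloor e(r)\rfloor-2\ge\lfloor q\tau\rfloor-1$
centres. Finally, $2(\lfloor q\tau\rfloor-1)\ge q\tau$ because $q\tau\ge3$.
\end{proof}

\section{Conclusions}

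The bound $\alpha n$ is the right one for averages over $\alpha$, and it
fails for each single $\alpha>1$. We have not determined the constant that
should replace it. The smallest $K$ such that $N_\alpha(w)\le K\alpha|w|$
for all $\alpha$ and $w$ satisfies $3/2\le K\le3.08$. The lower bound comes
from $V\ge3/(\alpha+1)$ in Lemma~\ref{gain}, as $\alpha$ decreases to $1$.
Is $K=3/2$? For large $\alpha$, Theorems~\ref{thmlarge}
and~\ref{thmfalse} place the optimal constant between $1.1$ and $1.99$, and
we do not claim that either value is sharp.

Two ranges of the original conjecture are not settled here. One is
$1/3<\alpha<1$ with $\alpha\ne1/2$. The other is $1<\alpha<5$ when only
proper repeats are counted.

\end{document}
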